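\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\deldel}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle\nabla #1,\nabla #2\rangle}

\begin{document}

\title[Modified extremal metrics by direct minimization]
{Modified extremal K\"{a}hler metrics by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

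\begin{abstract}
We give a short proof of the theorem of Nakagawa and Nakamura that a
$\sigma$-extremal K\"{a}hler metric exists exactly when the
$\sigma$-Mabuchi functional is coercive.
The metric is found by minimizing the Mabuchi functional plus a small
multiple of an $L^{p}$ Calabi functional.
No continuity path and no finite energy potentials are needed.
The a priori estimate and the convexity used in the argument are proved in full.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Calabi's extremal K\"{a}hler metrics \cite{Ca82} and Mabuchi's multiplier
Hermitian-Einstein metrics \cite{Ma03} are two extensions of the notion of
a K\"{a}hler-Einstein metric.
To compare them, Nakagawa and Nakamura \cite{NN} introduced
$\sigma$-extremal K\"{a}hler metrics and characterized their existence by a
coercivity condition.
The purpose of this paper is to give a simpler proof of that characterization.

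Let $(M,\omega_{0})$ be a compact connected K\"{a}hler manifold of
dimension $n$. Let $V$ be a holomorphic vector field with a zero, whose
imaginary part $V_{\mathrm{Im}}$ preserves $\omega_{0}$. Put
$$
\cH:=\{\phi\in C^{\infty}(M;\mathbb{R})\mid
\omega_{\phi}:=\omega_{0}+\deldel\phi>0\},\qquad
\cH_{V}:=\{\phi\in\cH\mid V_{\mathrm{Im}}\phi=0\}.
$$
Each $\phi\in\cH_{V}$ determines a real function
$\theta_{V}^{(\phi)}=\theta_{V}^{(0)}+V\phi$ by
$i_{V}\omega_{\phi}=\sqrt{-1}\,\dbar\theta_{V}^{(\phi)}$ and
$\int_{M}\theta_{V}^{(\phi)}\omega_{\phi}^{n}=0$.
Its range is a compact interval which does not depend on $\phi$ \cite{FM}.
Fix a smooth real function $h$ on a neighborhood of this interval with
$\int_{M}h(\theta_{V}^{(0)})\omega_{0}^{n}=0$.
We write $S(\omega_{\phi})$ for the scalar curvature and $\underline{S}$
for its mean value.

\begin{definition}[\cite{NN}]
For $\phi\in\cH_{V}$, the metric $\omega_{\phi}$ is
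{\it $h$-modified extremal} if
$$
R(\phi):=S(\omega_{\phi})-\underline{S}-h(\theta_{V}^{(\phi)})
$$
vanishes. When $h=1-e^{-\sigma}$, it is called {\it $\sigma$-extremal}.
\end{definition}

These metrics are the critical points of the $h$-modified Mabuchi
functional $K=K_{V}^{h}$, which for $h=1-e^{-\sigma}$ is called the
$\sigma$-Mabuchi functional.
Let $G=\mathrm{Aut}_{0}(M,V)$ be the group of elements of
$\mathrm{Aut}_{0}(M)$ which preserve $V$.

\begin{theorem}[{\cite[Theorem~1.2]{NN}}]\label{main}
The space $\cH_{V}$ contains a $\sigma$-extremal K\"{a}hler metric
precisely when the $\sigma$-Mabuchi functional is coercive in the sense of
Definition~\ref{coercive}.
\end{theorem}

As in \cite{NN}, the result holds for every $h$, and we prove it in this form
(Theorem~\ref{main'}).
The application to Fano manifolds in \cite{NN} uses only the statement of
Theorem~\ref{main}, and we do not repeat it.

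For constant scalar curvature the theorem is due to
Berman-Darvas-Lu \cite{BDL20} and Chen-Cheng \cite{CC1,CC2}.
He \cite{He19} treated extremal metrics, and weighted versions are found in
\cite{AJL23,DJL,HL}.
These works and \cite{NN} share one scheme.
Existence comes from Chen's continuity path \cite{C18}. This requires an
openness theorem at the initial point \cite{Ha19}, and a way to deal with
the fact that the twisting form is not $G$-invariant.
Coercivity comes from the principle of Darvas-Rubinstein \cite{DR17}.
This requires the extension of $K$ to finite energy potentials,
the regularity of its weak minimizers, and the convexity and
uniqueness theorems of Berman-Berndtsson \cite{BB17}.

We replace this scheme by one observation.
Let $p$ be a large even integer, let $\mu_{\phi}$ be the normalized volume
form, let $\cD=\dbar\,\mathrm{grad}^{1,0}$, and put
$Q(\phi):=\frac{1}{p}\int_{M}R(\phi)^{p}d\mu_{\phi}$.
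In the direction $f=R(\phi)^{p-1}$ we have
$$
dK(f)=-\int_{M}R^{p}d\mu_{\phi},\qquad
dQ(f)=-\int_{M}|\cD f|^{2}d\mu_{\phi}.
$$
Hence, for any $\delta>0$, a critical point of $K+\delta Q$ satisfies $R=0$.
Unlike $K$, the functional $K+\delta Q$ controls the scalar curvature, so
it can be minimized directly. Since $Q$ is $G$-invariant, automorphisms
cause no difficulty.
Combined with Ekeland's device \cite{Ek74}, this shows that bounded
minimizing sequences of $K$ accumulate at smooth solutions
(Proposition~\ref{PS}). Both implications of the theorem follow from this
fact, and the uniqueness of solutions modulo $G$ comes out as a corollary.

To our knowledge this use of $K+\delta Q$ is new.
The two signs above generalize the familiar monotonicity of the K-energy and
of the Calabi energy along the Calabi flow.
A closely related result is the regularized Ekeland principle for the
K-energy of K.~Zhang \cite{Zh26}, obtained by solving an auxiliary
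equation with Chen-Cheng type estimates; see also \cite{LW26}.
The other ingredients are known in substance.
The a priori estimate (Theorem~\ref{apriori}) is due to Chen-Cheng \cite{CC1},
and to Lu-Seyyedali \cite{LS24} for scalar curvature in $L^{p}$;
we give a shortened proof.
Proposition~\ref{convex} is a variant of the almost convexity theorem of
Chen-Li-P\u{a}un \cite{CLP}, which rests on the truncation of the entropy in
\cite{BB17}.
Proposition~\ref{local} is a standard slice argument (cf.\ \cite{LeS94}).
The passage from a gap to linear growth by convexity follows \cite{DR17}.

Apart from linear elliptic theory and standard curvature identities,
the results that we quote are the general facts (D1), (D2) and
(M1)--(M4) of Section~\ref{prelim}. None of them concerns the Mabuchi
functional or the equation $R=0$.

\subsection*{Organization}
Section~\ref{prelim} fixes the notation and states the quoted results.
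Section~\ref{proof} contains the proof of Theorem~\ref{main}.
The a priori estimate used there is proved in Section~\ref{estimate},
which is independent of Section~\ref{proof}.

\section{Preliminaries}\label{prelim}
We put $\mu_{\phi}:=\omega_{\phi}^{n}/\int_{M}\omega_{0}^{n}$ and
$F=F_{\phi}:=\log(\omega_{\phi}^{n}/\omega_{0}^{n})$.
The trace $\Lambda$, the Laplacian $\square=\Lambda\deldel$, the product
$\ip{a}{b}=\Rea(g^{\bar{\jmath}i}a_{i}b_{\bar{\jmath}})$ and all pointwise
norms refer to $\omega_{\phi}$, unless a subscript indicates another
potential. Thus $\int_{M}a\square b\,d\mu_{\phi}=-\int_{M}\ip{a}{b}d\mu_{\phi}$, and
\begin{equation}\label{F}
\Ric(\omega_{\phi})=\Ric(\omega_{0})-\deldel F,\qquad
\square F=-S(\omega_{\phi})+\Lambda\Ric(\omega_{0}).
\end{equation}
Fix $\lambda\geqq1$ with $\pm\Ric(\omega_{0})\leqq(\lambda-1)\omega_{0}$.
The closure of the flow of $V_{\mathrm{Im}}$ is a compact torus $T$, and
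{\it invariant} always means $T$-invariant. So $\cH_{V}$ consists of the
invariant elements of $\cH$. Throughout the paper $p:=8n^{3}$.

\subsection{The distance $d_{1}$ and $\e$-geodesics}
The distance $d_{1}$ on $\cH$ is the infimum of the lengths
$\int_{0}^{1}dt\int_{M}|\dot{\phi}_{t}|d\mu_{\phi_{t}}$ of smooth paths.
Taking a line segment, we get
\begin{equation}\label{segment}
d_{1}(\phi,\psi)\leqq\int_{0}^{1}ds\int_{M}|\psi-\phi|\,
d\mu_{(1-s)\phi+s\psi}\leqq\sup_{M}|\psi-\phi|.
\end{equation}
We use two further properties.
\begin{description}
\item[(D1)] (\cite[Theorem~3 and Corollary~4]{Dar15})
There is $C>0$ such that
$\int_{M}|\phi|d\mu_{0}\leqq Cd_{1}(0,\phi)$ and
$\sup_{M}\phi\leqq Cd_{1}(0,\phi)+C$ for all $\phi\in\cH$.
\item[(D2)] (\cite{C00}, \cite[Theorems~1 and 2]{Dar15})
For $\phi_{0},\phi_{1}\in\cH$ and $\e>0$ there is a unique smooth path
$(\phi_{t}^{\e})_{0\leqq t\leqq1}$ in $\cH$ from $\phi_{0}$ to $\phi_{1}$,
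the {\it $\e$-geodesic}, with
$(\ddot{\phi}_{t}^{\e}-|\nabla\dot{\phi}_{t}^{\e}|^{2})
\omega_{\phi_{t}^{\e}}^{n}=\e\omega_{0}^{n}$.
As $\e\to0$ it converges uniformly to a constant speed $d_{1}$-geodesic, so
$d_{1}(\phi_{s}^{\e},\phi_{t}^{\e})\to|s-t|d_{1}(\phi_{0},\phi_{1})$.
\end{description}
By uniqueness, the $\e$-geodesic lies in $\cH_{V}$ if its end points do.

\subsection{Energy functionals}
The Aubin-Yau functional, the entropy and the $h$-modified Mabuchi functional are
\begin{gather*}
E(\phi):=\int_{0}^{1}ds\int_{M}\phi\,d\mu_{s\phi},\qquad
H(\phi):=\int_{M}F_{\phi}\,d\mu_{\phi},\\
K(\phi):=H(\phi)+\int_{0}^{1}ds\int_{M}\phi
\bigl(\underline{S}+h(\theta_{V}^{(s\phi)})
-\Lambda_{s\phi}\Ric(\omega_{0})\bigr)d\mu_{s\phi}.
\end{gather*}
For invariant $w$ we have $Vw=\ip{\theta_{V}^{(\phi)}}{w}$. Hence the derivative of
$\int_{M}w'h(\theta_{V}^{(\phi)})d\mu_{\phi}$ in the direction $w$ is
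$-\int_{M}h(\theta_{V}^{(\phi)})\ip{w}{w'}d\mu_{\phi}$, which is symmetric in $w,w'$
and vanishes for $w'=1$. Together with the classical case $h=0$, this gives
$$
dE(w)=\int_{M}w\,d\mu_{\phi},\qquad dK(w)=-\int_{M}wR(\phi)\,d\mu_{\phi},
$$
and $K(\phi+\text{const})=K(\phi)$. Note also that
$|E(\phi)-E(\psi)|\leqq d_{1}(\phi,\psi)$.
If $\sup_{M}\phi=0$, then $|K-H|$ is at most a constant times
$\sum_{j}\int_{M}(-\phi)\omega_{0}^{j}\wedge\omega_{\phi}^{n-j}$, which is a
fixed multiple of $-E(\phi)$. So, by (D1), every $\phi\in\cH_{V}$ satisfies
\begin{equation}\label{entropy}
H(\phi)\leqq K(\phi)+C\Bigl(\sup_{M}\phi-E(\phi)\Bigr)
\leqq K(\phi)+C'(1+d_{1}(0,\phi)).
\end{equation}

The Lichnerowicz formula (\cite[Section~4.1]{Sz}) reads
$\Rea\cD^{*}\cD w=\square^{2}w+(\Ric(\omega_{\phi}),\deldel w)+\ip{S}{w}$
for real $w$. Therefore the linearization of $R$ is
\begin{equation}\label{dR}
\begin{split}
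dR(w)&=-\square^{2}w-(\Ric(\omega_{\phi}),\deldel w)
-h'(\theta_{V}^{(\phi)})Vw\\
&=-\Rea\cD^{*}\cD w+\ip{R}{w}.
\end{split}
\end{equation}
Integrating by parts against a real invariant function $f$, we obtain
\begin{equation}\label{weak}
\int_{M}f\,dR(w)\,d\mu_{\phi}
=-\Rea\int_{M}(\cD f,\cD w)\,d\mu_{\phi}
-\int_{M}R\bigl(\ip{f}{w}+f\square w\bigr)d\mu_{\phi}.
\end{equation}

\subsection{Coercivity}
Put $\cH_{V,0}:=\cH_{V}\cap E^{-1}(0)$.
For $g\in G$ and $\phi\in\cH_{V,0}$, let $g[\phi]\in\cH_{V,0}$ be the
potential of $g^{*}\omega_{\phi}$. Then $g[\phi]=g[0]+\phi\circ g$, so $G$
acts by $d_{1}$-isometries. The function
$$
\rho(\phi):=d_{1,G}(0,\phi)=\inf_{g\in G}d_{1}(0,g[\phi])
$$
on $\cH_{V,0}$ is $G$-invariant and $1$-Lipschitz.

\begin{definition}\label{coercive}
We call $K$ {\it coercive} if $K\geqq C\rho-D$ on $\cH_{V,0}$ for some
constants $C,D>0$.
\end{definition}

Since $R(g[\phi])=R(\phi)\circ g$, the difference $K(g[\phi])-K(\phi)$ does
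not depend on $\phi$ and defines a homomorphism $G\to\mathbb{R}$.
Consequently,
\begin{equation}\label{invariance}
\text{if $K$ is bounded from below, then $K$ is $G$-invariant.}
\end{equation}

\subsection{The complex Monge-Amp\`{e}re equation}
The following classical results are used in Section~\ref{estimate}.
\begin{description}
\item[(M1)] (\cite{Yau78}) Every smooth positive probability measure on $M$
is $\mu_{\psi}$ for some $\psi\in\cH$.
\item[(M2)] (\cite{Ti87}) There are $\alpha,C>0$ with
$\int_{M}e^{-\alpha\psi}d\mu_{0}\leqq C$ whenever $\psi\in\cH$ and $\sup_{M}\psi=0$.
\item[(M3)] (\cite{Ko98}) The oscillation of $\psi\in\cH$ is bounded in terms of
$\|e^{F_{\psi}}\|_{L^{2}(\mu_{0})}$.
\item[(M4)] (Evans-Krylov type estimate, \cite{Wa12})
Bounds for $\|\phi\|_{C^{0}}$, $\Lambda_{0}\omega_{\phi}$ and
$\|F_{\phi}\|_{C^{1}}$ give a bound for $\|\phi\|_{C^{2,\gamma}}$ with some $\gamma>0$.
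\end{description}

\section{Existence of an $h$-modified extremal K\"{a}hler metric and the
coercivity of $K$}\label{proof}

The following statement is \cite[Theorem~3.1]{NN}. It contains Theorem~\ref{main}.

\begin{theorem}\label{main'}
The space $\cH_{V,0}$ contains an $h$-modified extremal K\"{a}hler metric
precisely when $K$ is coercive. In that case $K$ is $G$-invariant.
\end{theorem}

\begin{proof}
We use three facts, proved below as Propositions~\ref{PS}, \ref{convex} and
\ref{local}.
\begin{description}
\item[(A)] If $K$ is bounded from below, every $d_{1}$-bounded minimizing
sequence in $\cH_{V,0}$ has a subsequence which $d_{1}$-converges to a
minimizer in $\cH_{V,0}$.
\item[(B)] Along the $\e$-geodesics from $0$ to $\phi\in\cH_{V,0}$ we have
$\limsup_{\e\to0}K(\phi_{t}^{\e})\leqq tK(\phi)$.
If $R(0)=0$, then $K\geqq0$.
\item[(C)] If $R(0)=0$, there is $r_{0}>0$ such that every
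$\phi\in\cH_{V,0}$ with $K(\phi)=0$ and $\rho(\phi)\leqq r_{0}$ lies in the
$G$-orbit of $0$.
\end{description}

Suppose that $K$ is coercive. It is $G$-invariant by \eqref{invariance}, and
$\rho$ is bounded along a minimizing sequence. After moving its terms by $G$,
the sequence is $d_{1}$-bounded. Then (A) gives a smooth minimizer, and a
minimizer satisfies $R=0$.

Conversely, suppose that a solution exists. A change of the reference metric
changes $K$ by a constant and $\rho$ by a bounded amount, so we may assume
$R(0)=0$. By (B) and \eqref{invariance}, $K$ is nonnegative and $G$-invariant.
Fix $0<r\leqq r_{0}/4$. There is $\kappa>0$ such that
\begin{equation}\label{gap}
K(\psi)\geqq\kappa\quad\text{for all $\psi\in\cH_{V,0}$ with }
r\leqq\rho(\psi)\leqq4r.
\end{equation}
Indeed, otherwise this region contains a minimizing sequence, which we can
make $d_{1}$-bounded by using $G$. By (A) the region then contains a minimizer,
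contrary to (C).

Now let $\phi\in\cH_{V,0}$ satisfy $\rho(\phi)>3r$. Moving $\phi$ by $G$, we may
assume $\ell:=d_{1}(0,\phi)\leqq\rho(\phi)+r$. Put $t:=3r/\ell<1$, and let
$\phi_{t}^{\e}$ be the point at time $t$ on the $\e$-geodesic from $0$ to $\phi$.
Since $\frac{d^{2}}{dt^{2}}E(\phi_{t}^{\e})=\e$, we have
$E(\phi_{t}^{\e})=\e t(t-1)/2$. So, by (D2), the potentials
$\psi^{\e}:=\phi_{t}^{\e}-E(\phi_{t}^{\e})\in\cH_{V,0}$ satisfy
$$
\rho(\psi^{\e})\leqq d_{1}(0,\psi^{\e})\to3r,\qquad
\rho(\psi^{\e})\geqq\rho(\phi)-d_{1}(\psi^{\e},\phi)\to\rho(\phi)-\ell+3r\geqq2r.
$$
Thus \eqref{gap} applies to $\psi^{\e}$ for small $\e$, and (B) gives
$\kappa\leqq tK(\phi)$. We conclude that
\begin{equation}\label{linear}
K(\phi)\geqq\frac{\kappa}{3r}\rho(\phi)\quad\text{whenever }\rho(\phi)>3r.
\end{equation}
As $K\geqq0$, it follows that $K\geqq\frac{\kappa}{3r}\rho-\kappa$ on $\cH_{V,0}$.
\end{proof}

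\begin{corollary}
Any two $h$-modified extremal K\"{a}hler metrics in $\cH_{V}$ differ by an
element of $G$.
\end{corollary}

\begin{proof}
Let their potentials be $0$ and $\phi\in\cH_{V,0}$. Both minimize $K$ by (B), so $K(\phi)=0$.
Since \eqref{linear} holds for every small $r$, we get $\rho(\phi)=0$, and (C) applies.
\end{proof}

\subsection{Convergence of minimizing sequences}
Here we prove (A). Let $\cU$ be the set of invariant $\phi\in W^{4,p}(M)$ with
$\omega_{\phi}>0$. As $p>2n$, the embedding $W^{4,p}\subset C^{3}$ is compact.
The set $\cU$ is open in the Banach space of invariant $W^{4,p}$ functions, and
$\cH_{V}$ is dense in it. The map $R\colon\cU\to L^{p}$ and the functionals $K$ and
$$
Q(\phi):=\frac{1}{p}\int_{M}R(\phi)^{p}d\mu_{\phi}\geqq0
$$
are smooth on $\cU$, and $d_{1}$ extends to $\cU$ by \eqref{segment}.
By density, $\inf_{\cU}K=\inf_{\cH_{V}}K$, and the following remain valid for $\phi\in\cU$:
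the formula for $dK$, the inequalities \eqref{segment} and \eqref{entropy},
the first line of \eqref{dR}, Theorem~\ref{apriori}, and the identity
\eqref{weak} for invariant $w\in W^{4,p}$ and $f\in W^{2,p}$.

\begin{lemma}\label{compact}
\begin{enumerate}
\item[(i)] Suppose that $K$, $Q$ and $d_{1}(0,\cdot)$ are bounded from above along a
sequence $\psi_{j}\in\cU$. Then a subsequence converges in $C^{3}$ to some
$\psi\in\cU$. Along it, $d_{1}(\psi_{j},\psi)\to0$, $K(\psi_{j})\to K(\psi)$
and $Q(\psi)\leqq\liminf Q(\psi_{j})$.
\item[(ii)] Any $\psi\in\cU$ with $R(\psi)=0$ is smooth. If $R(\psi_{j})=0$ for all $j$
in {\rm (i)}, then the subsequence converges in $C^{\infty}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{entropy} the entropies are bounded. Theorem~\ref{apriori} gives
$\omega_{\psi_{j}}\geqq C^{-1}\omega_{0}$ and bounds $\psi_{j}-\sup\psi_{j}$ in
$W^{4,p}$. Since $\inf\psi_{j}\leqq E(\psi_{j})\leqq\sup\psi_{j}$ and
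$|E(\psi_{j})|\leqq d_{1}(0,\psi_{j})$, the sequence itself is bounded in $W^{4,p}$.
So a subsequence converges to some $\psi\in\cU$, weakly in $W^{4,p}$ and strongly in $C^{3}$.
The operator $R$ is affine in the fourth derivatives, with coefficients depending
continuously on the $3$-jet. Hence $R(\psi_{j})\to R(\psi)$ weakly in $L^{p}$, while the
volume forms converge uniformly. This gives the inequality for $Q$.
The other two assertions follow from the $C^{3}$ convergence.

(ii) Suppose $R(\psi)=0$ and $\psi\in C^{k,\gamma}$ with $k\geqq3$.
The second equation of \eqref{F} has coefficients and right-hand side in
$C^{k-2,\gamma}$, so $F\in C^{k,\gamma}$. Differentiating
$\omega_{\psi}^{n}=e^{F}\omega_{0}^{n}$ then gives $\psi\in C^{k+1,\gamma}$.
Each step comes with a Schauder estimate, which proves both claims.
\end{proof}

The next lemma is the main step of the paper.

\begin{lemma}\label{key}
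Suppose $\inf K>-\infty$. Let $\e>0$, and let $\phi\in\cH_{V}$ satisfy
$K(\phi)<\inf K+\e^{2}$. Then there is $\psi\in\cU$ with
$$
K(\psi)<\inf K+\e^{2},\qquad d_{1}(\phi,\psi)\leqq\e,\qquad
\|R(\psi)\|_{L^{p}(\mu_{\psi})}\leqq\e.
$$
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $K(\phi)+\delta Q(\phi)<\inf K+\e^{2}$.
By Lemma~\ref{compact}, the functional
$$
K+\delta Q+\e\,d_{1}(\phi,\cdot)
$$
attains its minimum on $\cU$ at some $\psi$. Comparison with the value at
$\phi$ gives the first two inequalities.
From now on all operators refer to $\omega_{\psi}$, all functions are invariant,
and we write $\mu=\mu_{\psi}$, $R=R(\psi)$ and $f:=R^{p-1}$.
Comparing $\psi$ with $\psi\pm sw$ and using \eqref{segment}, we get
\begin{equation}\label{EL}
\Bigl|\int_{M}wR\,d\mu-\delta\,dQ(w)\Bigr|\leqq\e\int_{M}|w|\,d\mu
\qquad(w\in W^{4,p}),
\end{equation}
where
\begin{equation}\label{dQ}
dQ(w)=\int_{M}\Bigl(f\,dR(w)+\frac{1}{p}R^{p}\,\square w\Bigr)d\mu.
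\end{equation}

We first finish the proof assuming $f\in W^{2,p}\subset C^{1}$.
Then $R^{p}=|f|^{p/(p-1)}$ is of class $C^{1}$, and
$R\nabla f=\frac{p-1}{p}\nabla(R^{p})$. Hence
$$
\int_{M}R\bigl(\ip{f}{w}+f\square w\bigr)d\mu
=\frac{1}{p}\int_{M}R^{p}\,\square w\,d\mu,
$$
and \eqref{weak} turns \eqref{dQ} into
$dQ(w)=-\Rea\int_{M}(\cD f,\cD w)d\mu$.
Letting $w\to f$ in $W^{2,p}$ in \eqref{EL}, we obtain
$$
\int_{M}R^{p}d\mu+\delta\int_{M}|\cD f|^{2}d\mu
\leqq\e\int_{M}|R|^{p-1}d\mu\leqq\e\|R\|_{L^{p}(\mu)}^{p-1}.
$$
This is the third inequality.

It remains to show $f\in W^{2,p}$. This is linear elliptic regularity, and
constants may now depend on $\psi$, $\delta$ and $\e$.
Put $b:=(1+|f|)(1+|\Ric(\omega_{\psi})|)$. Since $f\in L^{p/(p-1)}$ and
$\Ric(\omega_{\psi})\in L^{p}$, we have $b\in L^{1}$.
By \eqref{EL}, \eqref{dQ} and the first line of \eqref{dR},
$$
\Bigl|\int_{M}f\,\square^{2}w\,d\mu\Bigr|
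\leqq C\int_{M}b\,\bigl(|w|+|\nabla w|+|\deldel w|\bigr)d\mu.
$$
The coefficients of $\square$ lie in $W^{2,p}$. So, for $\eta\in W^{2,p}$ of mean zero,
the mean zero solution of $\square w=\eta$ lies in $W^{4,p}$.
The Schauder and Calder\'{o}n-Zygmund estimates for $w$ give
$$
\Bigl|\int_{M}f\,\square\eta\,d\mu\Bigr|\leqq C\|b\|_{L^{1}}\|\eta\|_{C^{\gamma}},
\qquad
\Bigl|\int_{M}f\,\square\eta\,d\mu\Bigr|\leqq C\|b\|_{L^{t}}\|\eta\|_{L^{t/(t-1)}},
$$
for $\gamma=1/(n+1)$ and $1<t\leqq p$.
As $\|\eta\|_{C^{\gamma}}\leqq C\|\square\eta\|_{L^{n+1}}$, the first inequality shows
$f\in L^{(n+1)/n}$. Since $p>n+1$, it follows that $b\in L^{t}$ for some $t>1$.
Whenever $b\in L^{t}$ with $1<t\leqq p$, the second inequality provides $\chi\in L^{t}$ of mean zero with
$\int_{M}f\square\eta\,d\mu=\int_{M}\chi\eta\,d\mu$ for all $\eta$.
Then $f$ differs by a constant from a $W^{2,t}$ solution of $\square\tilde{f}=\chi$,
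so $f\in W^{2,t}$.
If $t\leqq n$, the Sobolev and H\"{o}lder inequalities now allow us to lower $1/t$ by
$\frac{1}{2n}-\frac{1}{p}>0$. After finitely many steps $t>n$.
Then $f$ is bounded, so $b\in L^{p}$ and $f\in W^{2,p}$.
\end{proof}

\begin{proposition}\label{PS}
Suppose $\inf K>-\infty$. Let $\phi_{j}\in\cH_{V,0}$ be a $d_{1}$-bounded sequence with
$K(\phi_{j})\to\inf K$. Then a subsequence $d_{1}$-converges to some $\psi\in\cH_{V,0}$
with $R(\psi)=0$ and $K(\psi)=\inf K$.
\end{proposition}

\begin{proof}
Lemma~\ref{key} gives $\psi_{j}\in\cU$ with $K(\psi_{j})\to\inf K$,
$d_{1}(\phi_{j},\psi_{j})\to0$ and $Q(\psi_{j})\to0$.
By Lemma~\ref{compact}, a subsequence converges to a smooth $\psi$ with $R(\psi)=0$ and
$K(\psi)=\inf K$. Finally $E(\psi)=0$, because $E$ is $d_{1}$-continuous.
\end{proof}

\subsection{Almost convexity along $\e$-geodesics}
Here we prove (B).

\begin{proposition}\label{convex}
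Let $\phi\in\cH_{V,0}$ and $0<\e\leqq1$, and let $\phi_{t}$ be the $\e$-geodesic from $0$ to
$\phi$. Then $K(\phi_{t})\leqq tK(\phi)+C\sqrt{\e}$, where $C$ does not depend on $\e$ or $t$.
If $R(0)=0$, then $K(\phi)\geqq0$.
\end{proposition}

\begin{proof}
All operators refer to $\omega_{\phi_{t}}$, and $\mu=\mu_{\phi_{t}}$. Put
$$
c:=\ddot{\phi}_{t}-|\nabla\dot{\phi}_{t}|^{2}=\e e^{-F},\quad
\xi:=\mathrm{grad}^{1,0}\dot{\phi}_{t},\quad v:=\Lambda\omega_{0},\quad
P:=|\cD\dot{\phi}_{t}|^{2}+c|\nabla F|^{2}.
$$
Then $\int_{M}c\,d\mu=\e$, $\int_{M}v\,d\mu=n$ and $\square c+c\square F=c|\nabla F|^{2}$.
Differentiate $\frac{d}{dt}K(\phi_{t})=-\int_{M}\dot{\phi}_{t}R\,d\mu$ and use \eqref{weak}
with $f=w=\dot{\phi}_{t}$. Together with \eqref{F}, this gives
\begin{equation}\label{K2}
\frac{d^{2}}{dt^{2}}K(\phi_{t})=\int_{M}\bigl(|\cD\dot{\phi}_{t}|^{2}-cR\bigr)d\mu
\geqq\int_{M}(P-\lambda cv)\,d\mu-C\e.
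\end{equation}
The term $cv$ is not known to be small where $F$ is very negative.
We compensate for it by adding a small term to $K$.

Write $t=z+\bar{z}$, and let $\Omega:=\omega_{0}+\deldel\phi_{t}$ on the product of $M$ and
the strip. For a real $(1,1)$-form $\chi$ and a $(1,0)$-vector $Y$, put
$\chi[Y]:=\chi_{a\bar{b}}Y^{a}\overline{Y^{b}}$.
The vector $Z:=\partial_{z}-\xi$ is $\Omega$-orthogonal to $M$, and $\Omega[Z]=c$.
For a function $a(t,x)$ put $\cL a:=(\deldel a)[Z]+c\square a$.
Integration of $\deldel a\wedge\Omega^{n}$ over the fibers gives
\begin{equation}\label{fiber}
\frac{d^{2}}{dt^{2}}\int_{M}a\,d\mu=\int_{M}\cL a\,d\mu.
\end{equation}
From $\deldel\phi_{t}=\Omega-\omega_{0}$ we get $\cL\phi_{t}=(n+1)c-cv-\omega_{0}[\xi]$.
To compute $\cL F$ at a point (cf.\ \cite{Sch12}), take normal coordinates for
$\omega_{\phi_{t}}$ there, and let $Z_{0}$ be the constant vector field equal to $Z$ at the point.
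Then $\Omega[Z_{0}]=c+|Z_{0}-Z|^{2}$, and at the point
\begin{align*}
(\deldel\log\det g)[Z]
&=\sum_{k}Z_{0}\overline{Z_{0}}g_{k\bar{k}}-\sum_{k,l}|Z_{0}g_{k\bar{l}}|^{2}\\
&=\square(\Omega[Z_{0}])-|\partial\xi|^{2}=\square c+|\dbar\xi|^{2}.
\end{align*}
Thus $\cL F=P+\Ric(\omega_{0})[\xi]$, and the function $y:=F+\lambda\phi_{t}$ satisfies
\begin{equation}\label{Ly}
\cL y\leqq P-\lambda cv+\lambda(n+1)c.
\end{equation}

Now put
$$
\beta(y):=\log(1+\sqrt{\e}\,e^{-y}),\qquad k(t):=K(\phi_{t})+\int_{M}\beta(y)\,d\mu.
$$
The function $\beta$ is positive and convex, $\beta'<0$, and $0<1+\beta'(y)\leqq e^{y}/\sqrt{\e}$.
In particular $\cL\beta(y)\geqq\beta'(y)\cL y$. By \eqref{K2}, \eqref{fiber} and \eqref{Ly},
$$
k''\geqq\int_{M}(1+\beta'(y))(P-\lambda cv)\,d\mu-C\e
\geqq-\lambda\sqrt{\e}\int_{M}e^{\lambda\phi_{t}}v\,d\mu-C\e\geqq-C\sqrt{\e}.
$$
In the last step we used $\phi_{t}\leqq\max(0,\phi)$, which holds since $\ddot{\phi}_{t}>0$.
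Moreover $K(\phi_{t})\leqq k(t)$, $0<k(0)\leqq\sqrt{\e}$ and $k(1)\leqq K(\phi)+C\sqrt{\e}$.
The first assertion follows.

Suppose $R(0)=0$. At $t=0$ we have $y=0$ and
$\int_{M}\dot{\phi}_{0}\,d\mu_{0}=\frac{d}{dt}E(\phi_{t})=-\e/2$.
So $k'(0)=-\lambda\beta'(0)\e/2\geqq0$, and hence $k(1)\geqq-C\sqrt{\e}$.
Letting $\e\to0$, we obtain $K(\phi)\geqq0$.
\end{proof}

\subsection{Local uniqueness}
Here we prove (C).

\begin{proposition}\label{local}
Suppose $R(0)=0$. There is $r_{0}>0$ such that every $\phi\in\cH_{V,0}$ with $K(\phi)=0$ and
$\rho(\phi)\leqq r_{0}$ lies in the $G$-orbit of $0$.
\end{proposition}

\begin{proof}
By Proposition~\ref{convex} and \eqref{invariance}, $K$ is nonnegative and $G$-invariant.
If the statement fails, there are minimizers $\phi_{j}$ outside the orbit with
$d_{1}(0,\phi_{j})\to0$. They satisfy $R(\phi_{j})=0$. By Lemma~\ref{compact} and (D1),
a subsequence tends to $0$ in $C^{\infty}$.

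By \eqref{dR}, the linearization of $R$ at $0$ is the elliptic operator $L=-\Rea\cD^{*}\cD$.
Its kernel on real invariant functions is the finite dimensional space $N$ of those $w$ with
$\cD w=0$. Let $\pi$ be the $L^{2}(\mu_{0})$-orthogonal projection onto $N$.
For $w\in N$ the vector field $\mathrm{grad}^{1,0}w$ is holomorphic and invariant, so it commutes
with $V$. Hence the time one flow $g_{w}$ of its real part belongs to $G$, and
$$
g_{w}^{*}\omega_{0}=\omega_{0}+\deldel\tau_{w},\qquad
\tau_{w}:=\int_{0}^{1}w\circ g_{sw}\,ds=w+O(|w|^{2}).
$$
The map $(w,\phi)\mapsto\pi(\tau_{w}+\phi\circ g_{w})$ is of class $C^{1}$ on $N\times C^{2}(M)$,
and its $w$-derivative at $(0,0)$ is the identity.
By the implicit function theorem there are $w_{j}\to0$ in $N$ such that
$\psi_{j}:=\tau_{w_{j}}+\phi_{j}\circ g_{w_{j}}$ is orthogonal to $N$.
Since $\omega_{\psi_{j}}=g_{w_{j}}^{*}\omega_{\phi_{j}}$, we have $R(\psi_{j})=0$, and therefore
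$$
\|\psi_{j}\|_{W^{4,p}}\leqq C\|L\psi_{j}\|_{L^{p}}
=C\|R(\psi_{j})-L\psi_{j}\|_{L^{p}}\leqq C'\|\psi_{j}\|_{W^{4,p}}^{2}.
$$
As $\psi_{j}\to0$ in $C^{\infty}$, this forces $\psi_{j}=0$ for large $j$.
Then $\phi_{j}$ lies in the orbit of $0$, a contradiction.
\end{proof}

\section{The a priori estimate}\label{estimate}

The vector field $V$ plays no role in this section. We write $S=S(\omega_{\phi})$.

\begin{theorem}[\cite{CC1,LS24}]\label{apriori}
For every $A>0$ there is $C=C(M,\omega_{0},A)$ with the following property.
If $\phi\in\cH$ satisfies $\sup_{M}\phi=0$, $H(\phi)\leqq A$ and
$\int_{M}S^{p}d\mu_{\phi}\leqq A$, then $\omega_{\phi}\geqq C^{-1}\omega_{0}$ and
$\|\phi\|_{W^{4,p}}\leqq C$.
\end{theorem}

We follow the three steps of Chen-Cheng, and the auxiliary Monge-Amp\`{e}re equation and the
function $e^{F/2}|\nabla F|^{2}$ below are theirs.
The first step is shortened by putting $-\phi$ into the auxiliary density, so that one
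application of the maximum principle suffices.
As in \cite{CC2,DD22}, no gradient estimate for $\phi$ is needed.
Constants $C$ depend only on $(M,\omega_{0},A)$, and we put
$$
u:=\Lambda_{0}\omega_{\phi},\qquad v:=\Lambda\omega_{0}.
$$

\subsection{Uniform bounds for $\phi$ and $F$}
\begin{lemma}\label{C0}
We have $|\phi|+|F|\leqq C$.
\end{lemma}

\begin{proof}
Put $\Phi:=\sqrt{1+F^{2}}-\phi+S^{2n}\geqq1$ and $a:=\int_{M}\Phi\,d\mu_{\phi}$.
We have $\int_{M}|F|d\mu_{\phi}\leqq H(\phi)+2/e$, and Jensen's inequality gives
$$
\alpha\int_{M}(-\phi)\,d\mu_{\phi}\leqq H(\phi)+\log\int_{M}e^{-\alpha\phi}d\mu_{0}.
$$
So $1\leqq a\leqq C$ by (M2). By (M1) there is $\psi\in\cH$ with $\sup_{M}\psi=0$ and
$\omega_{\psi}^{n}=a^{-1}\Phi\,\omega_{\phi}^{n}$. Put $\nu:=\min(1,\alpha/3)$.
By \eqref{F}, the choice of $\lambda$ and the arithmetic-geometric mean inequality,
$$
\square(\pm F+\nu\psi-\lambda\phi)\geqq-|S|+\nu\Lambda\omega_{\psi}-\lambda n
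\geqq-\Phi^{1/(2n)}+\nu n(\Phi/a)^{1/n}-\lambda n.
$$
Hence $\Phi\leqq C$ at a maximum point of $\pm F+\nu\psi-\lambda\phi$.
This function is at most $(1+\lambda)\Phi$ everywhere, so its maximum is at most $C$.
Since $\phi\leqq0$, we obtain
\begin{equation}\label{Fpsi}
|F|\leqq C-\nu\psi.
\end{equation}
By (M2), $\int_{M}e^{3|F|}d\mu_{0}\leqq C$. So $\phi$ is bounded by (M3).
As $p\geqq8n$, it follows that $\int_{M}\Phi^{4}d\mu_{\phi}\leqq C$, and
$$
\int_{M}(\Phi e^{F})^{2}d\mu_{0}\leqq
\Bigl(\int_{M}\Phi^{4}d\mu_{\phi}\Bigr)^{1/2}\Bigl(\int_{M}e^{3F}d\mu_{0}\Bigr)^{1/2}\leqq C.
$$
Thus $\psi$ is bounded by (M3), and $F$ is bounded by \eqref{Fpsi}.
\end{proof}

From now on $\mu_{\phi}$ and $\mu_{0}$ are comparable, and
$$
C^{-1}\leqq u\leqq Cv^{n-1},\qquad C^{-1}\leqq v\leqq Cu^{n-1},\qquad
|\nabla\,\cdot\,|_{0}^{2}\leqq u|\nabla\,\cdot\,|^{2}.
$$
The Aubin-Yau inequality (\cite[Chapter~3]{Sz}) states that
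$\square\log u\geqq-u^{-1}\Lambda_{0}\Ric(\omega_{\phi})-Bv$, with $B$ depending only on $\omega_{0}$.
By \eqref{F} and $u^{-1}\leqq v$, after enlarging $B$ we have
\begin{equation}\label{AY}
\square\log u\geqq u^{-1}\square_{0}F-Bv.
\end{equation}

\subsection{An integral bound for the trace}
\begin{lemma}\label{Lq}
For $q:=8n^{2}$ we have $\int_{M}u^{q}d\mu_{0}\leqq C$.
\end{lemma}

\begin{proof}
Put $b:=B+(q+1)\lambda+1$, $Y:=qF+b\phi$ and $X:=\log u-F-Y$.
Then $e^{X}$ is comparable to $u$. Since $\square_{0}\phi\leqq u$, we have
$q\square_{0}F\geqq\square_{0}Y-bu$. So \eqref{AY} and \eqref{F} give
$$
\square X\geqq\frac{\square_{0}Y}{qu}+v-C(1+|S|).
$$
Multiply by $e^{qX}$ and integrate against $\mu_{\phi}$.
The left-hand side becomes $-q\int_{M}e^{qX}|\nabla X|^{2}d\mu_{\phi}$.
Because $e^{qX}u^{-1}\mu_{\phi}=e^{(q-1)X-Y}\mu_{0}$, we can integrate the first term on the
right by parts with respect to $\omega_{0}$:
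\begin{align*}
\int_{M}e^{qX}\frac{\square_{0}Y}{u}d\mu_{\phi}
&=\int_{M}e^{(q-1)X-Y}\bigl(|\nabla Y|_{0}^{2}-(q-1)\ip{X}{Y}_{0}\bigr)d\mu_{0}\\
&\geqq-q^{2}\int_{M}e^{qX}\frac{|\nabla X|_{0}^{2}}{u}d\mu_{\phi}
\geqq-q^{2}\int_{M}e^{qX}|\nabla X|^{2}d\mu_{\phi}.
\end{align*}
The gradient terms cancel, and we are left with
$$
\int_{M}u^{q}v\,d\mu_{\phi}\leqq C_{1}\int_{M}u^{q}(1+|S|)\,d\mu_{\phi}.
$$
The part of the right-hand side where $v\geqq2C_{1}(1+|S|)$ is absorbed by the left-hand side.
Elsewhere $u\leqq Cv^{n-1}\leqq C(1+|S|)^{n-1}$.
Hence $\int_{M}u^{q}v\,d\mu_{\phi}\leqq C\int_{M}(1+|S|)^{nq}d\mu_{\phi}\leqq C$, as $nq=p$.
\end{proof}

\subsection{Uniform bounds for the trace and for $\nabla F$}
\begin{lemma}\label{C2}
We have $u+|\nabla F|^{2}\leqq C$.
\end{lemma}

\begin{proof}
Put $m:=1+v+|S|$ and $W:=e^{F/2}|\nabla F|^{2}$. Then $|\square F|\leqq Cm$, and
Lemma~\ref{Lq} bounds $m$ and $u^{1/2}$ in $L^{8n}$.
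In normal coordinates for $\omega_{\phi}$, the Bochner formula and \eqref{F} give
\begin{align*}
\square|\nabla F|^{2}&=\sum|F_{ij}|^{2}+|\deldel F|^{2}+2\ip{\square F}{F}\\
&\qquad+\sum\bigl(\Ric(\omega_{0})_{i\bar{\jmath}}-F_{i\bar{\jmath}}\bigr)F_{\bar{\imath}}F_{j},\\
\ip{F}{|\nabla F|^{2}}&=\Rea\sum F_{ij}F_{\bar{\imath}}F_{\bar{\jmath}}
+\sum F_{i\bar{\jmath}}F_{\bar{\imath}}F_{j}.
\end{align*}
The quantity $e^{-F/2}\square W$ is the sum of these two expressions and
$\frac{1}{4}|\nabla F|^{4}+\frac{1}{2}|\nabla F|^{2}\square F$.
The terms $F_{i\bar{\jmath}}F_{\bar{\imath}}F_{j}$ cancel, and the terms with $F_{ij}$ combine
with $\frac{1}{4}|\nabla F|^{4}$ into $\sum|F_{ij}+\frac{1}{2}F_{i}F_{j}|^{2}$. Thus
$$
\square W\geqq e^{F/2}|\deldel F|^{2}-CmW+2e^{F/2}\ip{\square F}{F}.
$$
On the other hand, $\square\log u\geqq-|\deldel F|-Bv$ by \eqref{AY}.
Put $U:=W+\log u+C_{2}$, where the constant $C_{2}$ is chosen so that $U\geqq W+1$. Then
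$$
\square U\geqq-CmU+2e^{F/2}\ip{\square F}{F}.
$$
For $k\geqq2$, multiply by $U^{k-1}$ and integrate by parts against $\mu_{\phi}$.
Using $|\nabla F|^{2}\leqq CU$, we get
\begin{align*}
&(k-1)\int U^{k-2}|\nabla U|^{2}\\
&\leqq C\int mU^{k}+2\int e^{F/2}\square F\Bigl((k-1)U^{k-2}\ip{U}{F}
+U^{k-1}\bigl(\tfrac{1}{2}|\nabla F|^{2}+\square F\bigr)\Bigr)\\
&\leqq\frac{k-1}{2}\int U^{k-2}|\nabla U|^{2}+Ck\int m^{2}U^{k},
\end{align*}
with $C$ independent of $k$. So $y:=U^{k/2}$ satisfies
$\|\,|\nabla y|\,\|_{L^{2}}\leqq Ck\|my\|_{L^{2}}$. Define exponents $a<b<a^{*}$ by
$$
\frac{1}{a}=\frac{1}{2}+\frac{1}{8n},\qquad\frac{1}{b}=\frac{1}{2}-\frac{1}{8n},\qquad
\frac{1}{a^{*}}=\frac{1}{a}-\frac{1}{2n}=\frac{1}{2}-\frac{3}{8n}.
$$
The Sobolev inequality for $\omega_{0}$ and H\"{o}lder's inequality give
$$
\|y\|_{L^{a^{*}}}\leqq C\|u^{1/2}\|_{L^{8n}}\|\,|\nabla y|\,\|_{L^{2}}+C\|y\|_{L^{a}}
\leqq Ck\|y\|_{L^{b}}.
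$$
Moser's iteration with $k=2(a^{*}/b)^{j}$, $j=0,1,\dots$, yields
$$
\sup U\leqq C\|U\|_{L^{b}}\leqq C(\sup U)^{1-1/b}\|U\|_{L^{1}}^{1/b}.
$$
Finally $\|U\|_{L^{1}}\leqq C$, because $\int_{M}u\,d\mu_{0}=n$ and
$\int_{M}|\nabla F|^{2}d\mu_{\phi}=-\int_{M}F\square F\,d\mu_{\phi}\leqq C$.
Hence $\sup U\leqq C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{apriori}]
By Lemmas~\ref{C0} and \ref{C2}, we have $C^{-1}\omega_{0}\leqq\omega_{\phi}\leqq C\omega_{0}$ and
$\|F\|_{C^{1}}\leqq C$. So $\phi$ is bounded in $C^{2,\gamma}$ by (M4).
The $L^{p}$ estimate for the second equation of \eqref{F} now bounds $F$ in $W^{2,p}$,
and hence in $C^{1,\gamma'}$ for some $0<\gamma'\leqq\gamma$.
Differentiating $\omega_{\phi}^{n}=e^{F}\omega_{0}^{n}$ once bounds $\phi$ in $C^{3,\gamma'}$ by the
Schauder estimate. Differentiating it twice bounds $\phi$ in $W^{4,p}$ by the $L^{p}$ estimate.
\end{proof}

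\end{document}
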